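\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ho}{\mathbin{\hat{\otimes}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Connected components of sublevel sets]{On the connected components of
sublevel sets in an affinoid space: an elementary proof}
\author{Claude}
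\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be analytic functions on an affinoid space $X=\Mc(\As)$.
A theorem of J.~Poineau says that the set of connected components of
$\{|f|\le r\,|g|\}$ changes at only finitely many values of~$r$, all lying
in~$\sqrt{\rho(\As)}$. We give a short proof that uses no formal models, formal
fibres or graded reductions. It rests on a Liouville-type argument about
truncations of power series.
\end{abstract}

\maketitle

This note is about how the connected components of a subset $\{|f|\le r\,|g|\}$
of an affinoid space depend on the real number~$r$. We work with analytic spaces
in the sense of V.~Berkovich~\cite{Ber90}, over a complete ultrametric field~$k$
whose absolute value may be trivial.

For a subset $E$ of~$\R_+$, let $\sqrt{E}$ be the $\Q$-vector subspace
of~$\R_+^\ast$ spanned by the nonzero elements of~$E$. Let $\rho$ denote the
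spectral seminorm. Our aim is a simple proof of the following result.

\begin{thmintro}[{J.~Poineau, \cite[th\'eor\`eme~1]{Poi14}}]\label{thm:main}
Let $X=\Mc(\As)$ be a $k$-affinoid space and let $f,g\in\As$. For $r\ge 0$, put
\[X_r=\{x\in X \mid |f(x)|\le r\,|g(x)|\}.\]
There are elements $a_0<\dots<a_n$ of $\sqrt{\rho(\As)}$ such that
$\pi_0(X_r)\to\pi_0(X_s)$ is bijective whenever $r\le s$ lie in the same member
of the partition
\[\Pc=\{[0,a_0),\ [a_0,a_1),\ \dots,\ [a_{n-1},a_n),\ [a_n,+\infty)\}.\]
This remains true for geometric connected components, for irreducible components
and for geometric irreducible components.
\end{thmintro}

The last three sets are understood as in the proof
of~\cite[corollaire~1.6]{Poi14}. Let $k^a$ be a completed algebraic closure
of~$k$. They are the sets $\pi_0(X'_r)$, where $X'$ is respectively
$X\ho_k k^a$, the normalization of~$X$, and the normalization of $X\ho_k k^a$.
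These are the usual notions whenever $X_r$ is an affinoid domain; see
Remark~\ref{rem:irr}.

\medbreak

The first result of this kind is due to A.~Abbes and
T.~Saito~\cite[Theorem~5.1]{AS02}, for whom the numbers~$a_i$ are jumps of a
ramification filtration. Poineau treated the sets $\{|f|\ge\eps\}$
in~\cite{Poi08}, using the reduced fibre theorem and Epp's elimination of wild
ramification. For algebraic data, the model-theoretic work of E.~Hrushovski and
F.~Loeser~\cite{HL10} controls the whole homotopy type. More recently,
A.~Ducros~\cite{Duc19} proved a substitute for the reduced fibre theorem that
controls connected components in non-strict families. It is based on the
Grauert--Remmert finiteness theorem and on graded reduction.

The proof of Theorem~\ref{thm:main} in~\cite{Poi14} has two parts. The existence
of a finite partition comes from a short argument with the Shilov boundary,
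which we keep. Most of the work lies in showing that the~$a_i$ can be taken
in~$\sqrt{\rho(\As)}$. That part uses a generalization of S.~Bosch's theorem on
the connectedness of formal fibres~\cite{Bos77}, M.~Temkin's graded reduction of
algebras and of germs~\cite{Tem04}, the criterion of B.~Conrad and M.~Temkin for
a germ to be $H$-strict~\cite{CT10}, and the extension theorems of
W.~Bartenwerfer and W.~L\"utkebohmert~\cite{Bar70,Lut74}.

We replace all of these by Weierstrass division and one observation. If
$r\notin\sqrt{|k^\ast|}$, the norm of a polynomial at radius~$r$ determines the
degree of its dominant monomial. Suppose that a power series~$u$ converges for
$|t|<r$ but not for $|t|=r$, and is integral over the ring of series converging
for $|t|\le r$. Let $P$ be its minimal polynomial over the completed fraction
field of that ring, let $d=\deg P$, and let $v$ be the truncation of~$u$ in a
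large degree~$N$. In the identity
\[|P(v)|=|u-v|^d,\]
the left side records a degree at most~$dN$ and the right side a degree greater
than~$dN$. So no such~$u$ exists.

Evaluating a minimal polynomial at an approximation is the device behind
Liouville's inequality. The convergence of $p$-adic algebraic series is a
classical subject, see~\cite{DR79,BDR80}. Our statement is also close in spirit
to the stability theorem at points of type~3, see~\cite{Kuh10}
and~\cite[\S6.3]{Tem10}. None of these results is used below.

\medbreak

The paper is organized as follows. Section~\ref{sec:finite} constructs a finite
partition. The idea is that of~\cite[\S1]{Poi14}, and we give complete proofs.
Section~\ref{sec:series} carries out the truncation argument.
Section~\ref{sec:extension} deduces that open and closed subsets extend uniquely
from $\{|t|<r\}$ to $\{|t|\le r\}$ when $r\notin\sqrt{|k^\ast|}$.
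Section~\ref{sec:endpoints} uses this to remove from the partition every
endpoint lying outside~$\sqrt{\rho(\As)}$.

\section{Finiteness of the partition}\label{sec:finite}

Fix a $k$-affinoid space $X=\Mc(\As)$ and $f,g\in\As$. Connected spaces are
nonempty by convention. We use the following foundational facts.

\begin{enumerate}
\item[(A1)] The space $X$ is compact Hausdorff and $\As$ is noetherian. A finite
$\As$-algebra~$\Bs$ is canonically affinoid, and $\Mc(\Bs)\to X$ is surjective
if $\As\to\Bs$ is injective. The algebra~$\As_V$ of an affinoid domain~$V$ is
flat over~$\As$, and the preimage of~$V$ in~$\Mc(\Bs)$ is an affinoid domain
with algebra $\Bs\otimes_\As\As_V$ (\cite[\S\S1.2, 2.1, 2.2]{Ber90}).
\item[(A2)] The open and closed subsets of~$X$ correspond bijectively to the
idempotents of~$\As$ (\cite[\S2.2]{Ber90}). Hence $X$ has finitely many
connected components, each an affinoid domain, and $X$ is connected if $\As$ is
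an integral domain.
\item[(A3)] The Shilov boundary $\Gamma(X)$ is finite, and for every $a\in\As$
the function~$|a|$ attains its maximum on it. If $V$ is an affinoid domain, a
point of~$\Gamma(V)$ that is topologically interior to~$V$ in~$X$ belongs
to~$\Gamma(X)$ (\cite[\S2.4, Corollary~2.5.13, Proposition~2.5.20]{Ber90}).
\end{enumerate}

We also use two facts from general topology.

\begin{enumerate}
\item[(T1)] A continuous surjection of compact Hausdorff spaces with connected
fibres induces a bijection on~$\pi_0$.
\item[(T2)] In a Hausdorff space, the intersection of a chain of compact
connected subsets is connected.
\end{enumerate}

The first lemma disposes of the common zeros of $f$ and~$g$.

\begin{lem}\label{lem:graph}
Let $r>0$ and $Y=\Mc\bigl(\As\{r^{-1}t\}/(gt-f)\bigr)$. For every $s\in[0,r]$,
the projection $Y\to X$ induces a bijection
\[\pi_0(\{y\in Y\mid |t(y)|\le s\})\to\pi_0(X_s).\]
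In particular, $\pi_0(X_s)$ is finite.
\end{lem}

\begin{proof}
The fibre of $\{|t|\le s\}$ over $x\in X$ is the locus $g(x)\,t=f(x)$ in the
closed disc of radius~$s$ over~$\Hs(x)$. It is empty if $x\notin X_s$. If
$x\in X_s$, it is a point when $g(x)\ne0$ and the whole disc when $g(x)=0$.
Now apply (T1) and~(A2).
\end{proof}

\begin{lem}\label{lem:right}
Let $r\ge0$. Two points that lie in a common connected component of~$X_s$ for
every $s>r$ lie in a common connected component of~$X_r$. Consequently
$\pi_0(X_r)\to\pi_0(X_s)$ is injective for some $s>r$.
\end{lem}

\begin{proof}
The first assertion follows from~(T2), since $X_r=\bigcap_{s>r}X_s$. For the
second, choose a point in each of the finitely many components of~$X_r$ and
apply the first assertion to each pair of these points.
\end{proof}

\begin{prop}\label{prop:shilov}
For every $r\ge0$, each connected component of~$X_r$ meets $X_0\cup\Gamma(X)$.
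\end{prop}

\begin{proof}
Let $C$ be a component that does not meet $X_0=\{f=0\}$. Then $r>0$, and there
is $\eps>0$ such that $|f|>\eps$ on~$C$. Choose $s>r$ as in
Lemma~\ref{lem:right}. The function $g/f$ is analytic on $\{|f|\ge\eps\}$, so
\[V=\{x\in X\mid \eps\le|f(x)|\le s\,|g(x)|\}\]
is an affinoid domain. It is a neighbourhood of~$C$, because both inequalities
are strict on~$C$. Let $D$ be the connected component of~$V$ containing~$C$.
It is again an affinoid neighbourhood of~$C$, and $D\cap X_r=C$ by the choice
of~$s$.

Let $\gamma\in\Gamma(D)$ maximize $|g/f|$ on~$D$. As $|g/f|\ge r^{-1}$ on~$C$,
we have $\gamma\in D\cap X_r=C$. Thus $\gamma$ is interior to~$D$, and
$\gamma\in\Gamma(X)$ by~(A3).
\end{proof}

\begin{cor}\label{cor:partition}
There is a partition of~$\R_+$ into finitely many intervals of the form $[a,b)$,
with $b\le+\infty$, such that $\pi_0(X_r)\to\pi_0(X_s)$ is bijective whenever
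$r\le s$ lie in the same interval.
\end{cor}

\begin{proof}
Let $\Sigma$ be the finite set made of~$\Gamma(X)$ and one point from each
component of~$X_0$. By Proposition~\ref{prop:shilov}, it meets every component
of every~$X_r$. Let $E_r$ be the set of pairs $(x,y)\in\Sigma^2$ such that $x$
and~$y$ lie in a common component of~$X_r$. If $r\le s$ and $E_r=E_s$, then
$\pi_0(X_r)\to\pi_0(X_s)$ is bijective: the pairs $(x,x)$ give surjectivity and
the other pairs give injectivity.

By Lemma~\ref{lem:right}, for each pair $(x,y)$ the set
$\{r\ge0\mid (x,y)\in E_r\}$ is empty or of the form $[a,+\infty)$. It suffices
to cut~$\R_+$ at these finitely many numbers~$a$.
\end{proof}

\section{Convergence of integral series}\label{sec:series}

In this section and the next, the absolute value of~$k$ is nontrivial and we fix
$r\in\R_+^\ast\setminus\sqrt{|k^\ast|}$. The hypothesis on~$r$ is used in the
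following form:
\begin{equation}\label{eq:irr}
\text{if $\alpha r^i=\beta r^j$ with $\alpha,\beta\in|k^\ast|$ and $i,j\in\Z$,
then $i=j$.}\tag{$\ast$}
\end{equation}

Let $T_n=k\{z_1,\dots,z_n\}$ be the Tate algebra. Its Gauss norm $\|\cdot\|$ is
multiplicative and takes its values in~$|k|$. For an interval
$I\subset\R_+^\ast$, let $R_n(I)$ be the ring of Laurent series
\[u=\sum_{m\in\Z}u_m t^m,\qquad u_m\in T_n,\]
such that $\|u_m\|\sigma^m\to0$ as $m\to\pm\infty$, for every $\sigma\in I$.
For $\sigma\in I$, the norm $|u|_\sigma=\max_m\|u_m\|\sigma^m$ is multiplicative
and depends continuously on~$\sigma$. In particular $R_n(I)$ is an integral
domain. If $I$ is compact, then $R_n(I)$, with the norm
$\max_{\sigma\in I}|\cdot|_\sigma$, is the affinoid algebra of the product of
the closed unit polydisc and the annulus $\{|t|\in I\}$.

Fix $n\ge0$ and $s\in(0,r)$, and put
\[R=R_n([s,r])\ \subset\ R'=R_n([s,r)).\]
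Let $u\in R'$. The part of~$u$ with negative exponents lies in~$R$, and the
terms $\|u_m\|\sigma^m$ with $m\ge0$ are nondecreasing in~$\sigma$. We may
therefore set
\[|u|=\lim_{\sigma\to r^-}|u|_\sigma=\sup_{m\in\Z}\|u_m\|r^m\in[0,+\infty].\]
The elements with $|u|<+\infty$ form a ring~$R^b$ containing~$R$. On this ring
$|\cdot|$ is an ultrametric absolute value, being a limit of such.

\begin{lem}\label{lem:dominant}
Let $u\in R'$ be nonzero and integral over~$R$. Then $u\in R^b$, and
$|u|=\|u_m\|r^m$ for some~$m$.
\end{lem}

\begin{proof}
Write $u^d+p_1u^{d-1}+\dots+p_d=0$ with $p_i\in R$. As $R'$ is a domain, we may
assume that $c=p_d$ is nonzero. We have
$|u|_\sigma\le\max_i|p_i|_\sigma^{1/i}$ for all $\sigma\in[s,r)$, so $u\in R^b$.
The equation then gives $uw=c$ with $w\in R^b$.

Since $c\in R$, there is~$j$ with $|c|=\|c_j\|r^j$. The series
$c_j=\sum_m u_mw_{j-m}$ converges in~$T_n$, so one of its terms has norm at
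least~$\|c_j\|$. For the corresponding~$m$,
\[\bigl(\|u_m\|r^m\bigr)\bigl(\|w_{j-m}\|r^{j-m}\bigr)\ge|c|=|u|\,|w|.\]
The two factors are at most $|u|$ and~$|w|$ respectively, so
$\|u_m\|r^m=|u|$.
\end{proof}

\begin{thm}\label{thm:closed}
The ring $R$ is integrally closed in~$R'$.
\end{thm}

\begin{proof}
Let $\Omega$ be the completion of $\Frac(R^b)$ for~$|\cdot|$, and let
$L=\Frac(T_n)\subset\Omega$. We have $|L^\ast|=|k^\ast|$, and
$|\sum c_mt^m|=\max|c_m|r^m$ on $L[t,t^{-1}]$. Let $F$ be the closure of
$L[t,t^{-1}]$ in~$\Omega$; it contains~$R$. By~\eqref{eq:irr}, a nonzero Laurent
polynomial has the form $ct^m(1-h)$ with $c\in L^\ast$ and $|h|<1$, so it is
invertible in~$F$. Hence $F$ is the closure of~$L(t)$, and is a complete field.

Suppose that $u\in R'\setminus R$ is integral over~$R$. After subtracting an
element of~$R$, we may assume that $u_m=0$ for $m<0$. By
Lemma~\ref{lem:dominant} we have $u\in R^b\subset\Omega$. Since $u\notin R$,
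\[\delta=\limsup_{m\to+\infty}\|u_m\|r^m>0.\]
Let $P=Z^d+p_1Z^{d-1}+\dots+p_d$ be the minimal polynomial of~$u$ over~$F$.
Choose $q_1,\dots,q_d\in L[t,t^{-1}]$ with $|p_i-q_i|\,|u|^{d-i}<\delta^d$, and
put $Q=Z^d+q_1Z^{d-1}+\dots+q_d$. Choose $N\ge0$ such that no~$q_i$ involves an
exponent of~$t$ greater than~$N$, and put
\[v=\sum_{m=0}^N u_mt^m.\]
Then $|v|\le|u|$ and $|u-v|\ge\delta$.

The element $P(v)$ is the norm of $v-u$ from $F(u)$ to~$F$. As $F$ is complete,
its absolute value extends uniquely to~$F(u)$, and so
$|P(v)|=|u-v|^d\ge\delta^d$. On the other hand $|P(v)-Q(v)|<\delta^d$ by the
choice of the~$q_i$. Therefore
\[|Q(v)|=|u-v|^d.\]

Now $Q(v)$ is a Laurent polynomial whose exponents are at most~$dN$. So the left
side is $\alpha r^j$ with $\alpha\in|k^\ast|$ and $j\le dN$. The series $u-v$ is
integral over~$R$ and its exponents are greater than~$N$. By
Lemma~\ref{lem:dominant}, the right side is $\beta r^{dm}$ with
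$\beta\in|k^\ast|$ and $m>N$. This contradicts~\eqref{eq:irr}.
\end{proof}

\section{Extension of open and closed subsets}\label{sec:extension}

We keep the notation of Section~\ref{sec:series}. Let $\Bs$ be a finite algebra
over $R=R_n([s,r])$ and let $Y=\Mc(\Bs)$. For an interval $I\subset[s,r]$, put
\[Y_I=\{y\in Y\mid |t(y)|\in I\}.\]
If $I$ is compact, this is an affinoid domain with algebra
$\Bs_I=\Bs\otimes_R R_n(I)$. We write $Y^-=Y_{[s,r)}$.

\begin{lem}\label{lem:connected}
If $\Bs$ is an integral domain and $R\to\Bs$ is injective, then $Y^-$ is
connected.
\end{lem}

\begin{proof}
The map $Y\to\Mc(R)$ is surjective, so $Y^-$ is nonempty. By~(A2), it suffices
to show that the ring $\Bs'=\varprojlim_{\sigma<r}\Bs_{[s,\sigma]}$ has no
idempotents other than $0$ and~$1$. Put
\[K=\Frac(R),\qquad K'=\Bs\otimes_RK,\qquad S=R'\otimes_RK.\]
Then $K'$ is a finite field extension of~$K$, and $S$ is a domain. If $u\in S$
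is algebraic over~$K$, then for some nonzero $c\in R$ the element~$cu$ lies
in~$R'$ and is integral over~$R$. By Theorem~\ref{thm:closed}, $u\in K$. Thus
$K$ is algebraically closed in~$S$.

We first embed $\Bs'$ in $K'\otimes_KS$. For a finite $R$-module~$M$, consider
the natural map
\[\theta_M\colon M\otimes_RR'\to
\varprojlim_{\sigma<r}\,M\otimes_RR_n([s,\sigma]).\]
It is bijective if $M$ is free. There are a finite free submodule $M\subset\Bs$
and a nonzero $c\in R$ with $c\Bs\subset M$. Multiplication by~$c$ on~$\Bs$
factors through~$M$, so $c$ kills the kernel and the cokernel of~$\theta_\Bs$.
Hence $\theta_\Bs$ induces a ring isomorphism
$K'\otimes_KS\simeq\Bs'\otimes_RK$. Moreover each $\Bs_{[s,\sigma]}$ is flat
over the domain~$\Bs$, so $\Bs'$ has no $R$-torsion and embeds in
$\Bs'\otimes_RK$.

Now let $e\in K'\otimes_KS$ be an idempotent, and let $K''$ be the separable
closure of~$K$ in~$K'$. Then $e\in K''\otimes_KS$: this is clear in
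characteristic~$0$, and in characteristic~$p$ it follows from $e=e^{p^m}$ with
$m$ large. Let $\Tr\colon K''\otimes_KS\to S$ be the trace. For $b\in K''$, the
product~$be$ is integral over~$K$. The eigenvalues of multiplication by~$be$, in
an algebraic closure of $\Frac(S)$, are therefore algebraic over~$K$. So is
their sum $\Tr(be)\in S$, whence $\Tr(be)\in K$. If $(b_i)$ and $(b_i^\vee)$ are
bases of~$K''$ over~$K$ that are dual for the trace form, we obtain
\[e=\sum_i\Tr(b_ie)\,b_i^\vee\in K''.\]
As $K''$ is a field, $e$ is $0$ or~$1$.
\end{proof}

The next lemma is the usual inductive step of Noether normalization, performed
without changing the variable~$t$.

\begin{lem}\label{lem:noether}
Suppose that $R\to\Bs$ is not injective. Then there is $s'\in[s,r)$ with the
following property. If $n=0$, then $\Bs_{[s',r]}=0$. If $n\ge1$, there is a
finite bounded homomorphism $R_{n-1}([s',r])\to\Bs_{[s',r]}$ sending $t$ to~$t$.
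\end{lem}

\begin{proof}
Let $\varphi=\sum\varphi_mt^m$ be a nonzero element of the kernel.
By~\eqref{eq:irr}, the maximum of the $\|\varphi_m\|r^m$ is attained only once.
After multiplying~$\varphi$ by a scalar and a power of~$t$, we may assume that
$\|\varphi_0\|=1$ and $|\varphi-\varphi_0|_r<1$. By continuity, there is an
interval $I=[s',r]$, with $s\le s'<r$, such that $\varphi-\varphi_0$ has norm
less than~$1$ in~$R_n(I)$. If $n=0$, then $\varphi$ is a unit of~$R_0(I)$, so
$\Bs_I=0$.

Let $n\ge1$. After an isometric automorphism of~$T_n$, extended to Laurent
series coefficientwise, we may assume that $\varphi_0$ is $z_n$-distinguished of
some degree $d\ge0$ (\cite[\S5.2.4]{BGR84}). By Weierstrass division
(\cite[Theorem~5.2.1/2]{BGR84}), every $a\in T_n$ is uniquely of the form
$q\varphi_0+p$ with $q\in T_n$ and $p\in T_{n-1}[z_n]$ of degree less than~$d$,
and $\|a\|=\max(\|q\|,\|p\|)$. Applying this to each coefficient of a Laurent
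series, we see that
\[R_n(I)\oplus\bigoplus_{0\le i<d}R_{n-1}(I)\,z_n^i\to R_n(I),
\qquad(q,p)\mapsto q\varphi_0+p,\]
is an isometric isomorphism of Banach spaces. The map
$(q,p)\mapsto q\varphi+p$ differs from it by an operator of norm less than~$1$,
so it is bijective too. Thus $R_n(I)/(\varphi)$ is finite over $R_{n-1}(I)$, and
so is~$\Bs_I$.
\end{proof}

\begin{prop}\label{prop:extension}
Every continuous map $Y^-\to\{0,1\}$ has a unique continuous extension
$Y\to\{0,1\}$.
\end{prop}

\begin{proof}
We argue by induction on~$n$, for all $s$ and~$\Bs$ at once.

Suppose first that $\Bs$ is a domain. If $R\to\Bs$ is injective, then $Y$
and~$Y^-$ are connected, by (A2) and Lemma~\ref{lem:connected}, and the
assertion is clear. Otherwise take $s'$ as in Lemma~\ref{lem:noether}. The
assertion holds for~$Y_{[s',r]}$, because this space is empty if $n=0$ and by
induction if $n\ge1$. It follows for~$Y$, which is the union of the closed
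subsets $Y_{[s',r]}$ and $Y_{[s,s']}\subset Y^-$.

In general, $Y$ is the union of the finitely many closed subsets
$Z_i=\Mc(\Bs/\mathfrak{p}_i)$, where the~$\mathfrak{p}_i$ are the minimal primes
of~$\Bs$. Uniqueness on each~$Z_i$ gives uniqueness on~$Y$. This proves
uniqueness for every finite $R$-algebra, and in particular for the spaces
$Z_i\cap Z_j=\Mc(\Bs/(\mathfrak{p}_i+\mathfrak{p}_j))$. Given a continuous map
$Y^-\to\{0,1\}$, extend its restriction to each~$Z_i^-$ to~$Z_i$. By uniqueness
these extensions agree on the intersections, so they glue to a continuous map
on~$Y$.
\end{proof}

\section{Location of the endpoints}\label{sec:endpoints}

We return to an arbitrary field~$k$, a $k$-affinoid space $X=\Mc(\As)$ and
$f,g\in\As$. Let $H\ne\{1\}$ be a $\Q$-vector subspace of~$\R_+^\ast$
containing~$|k^\ast|$; it is dense in~$\R_+^\ast$. We say that $X$ \emph{has
radii in~$H$} if there is an admissible surjection
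\[k\{\tau_1^{-1}z_1,\dots,\tau_n^{-1}z_n\}\to\As\]
with $\tau_1,\dots,\tau_n\in H$.

\begin{lem}\label{lem:radii}
Suppose that $\rho(\As)\subset H\cup\{0\}$. Then $X$ has radii in~$H$. So does
$X\ho_kk^a$, and so does every affinoid space finite over one of these two.
\end{lem}

\begin{proof}
Take an admissible surjection as above with arbitrary radii~$\tau_i$, and let
$b_i$ be the image of~$z_i$. If $\tau_i\in H$, put $\tau_i'=\tau_i$. Otherwise
$\rho(b_i)<\tau_i$, and we choose $\tau_i'\in H$ with
$\rho(b_i)<\tau_i'<\tau_i$. In both cases the sequence
$\|b_i^m\|/(\tau_i')^m$ is bounded. The surjection therefore extends to a
bounded homomorphism on the algebra with radii~$\tau_i'$. Since
$\tau'_i\le\tau_i$, this is again an admissible surjection.

Extension of scalars keeps the radii. For a finite algebra, adjoin one variable
for each module generator, with a radius in~$H$ greater than the norm of that
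generator.
\end{proof}

\begin{prop}\label{prop:nojump}
Suppose that $X$ has radii in~$H$. Let $0<s<r$ with $r\notin H$. If
$\pi_0(X_s)\to\pi_0(X_\sigma)$ is bijective for every $\sigma\in[s,r)$, then
$\pi_0(X_s)\to\pi_0(X_r)$ is bijective.
\end{prop}

\begin{proof}
We first reduce to the strictly affinoid case. For
$\tau\in H\setminus\sqrt{|k^\ast|}$, the algebra
$k_\tau=k\{\tau^{-1}z,\tau z^{-1}\}$ is a complete valued field with value group
$|k^\ast|\tau^\Z\subset H$ (\cite[\S2.1]{Ber90}). The fibre of
$X\ho_kk_\tau\to X$ over~$x$ is the spectrum of the domain
$\Hs(x)\{\tau^{-1}z,\tau z^{-1}\}$, so it is connected. By~(T1), replacing $k$
by~$k_\tau$ changes neither the sets $\pi_0(X_\sigma)$ nor the maps between
them. After finitely many such steps, the absolute value of~$k$ is nontrivial
and the radii~$\tau_i$ lie in~$\sqrt{|k^\ast|}$. Then $\As$ is a quotient of
some Tate algebra~$T_n$ (\cite[Theorem~6.1.5/4]{BGR84}). We still have
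$\sqrt{|k^\ast|}\subset H$, so $r\notin\sqrt{|k^\ast|}$.

Let $Y=\Mc(\As\{r^{-1}t\}/(gt-f))$, and write $Y_I=\{|t|\in I\}$ as before. By
Lemma~\ref{lem:graph} and the hypothesis, a continuous map
$Y_{[0,s]}\to\{0,1\}$ extends uniquely to each $Y_{[0,\sigma]}$ with
$\sigma\in[s,r)$. The interiors of these sets cover~$Y_{[0,r)}$, so it extends
uniquely to~$Y_{[0,r)}$. The algebra of~$Y_{[s,r]}$ is a quotient of
$R_n([s,r])$. By Proposition~\ref{prop:extension}, the map therefore extends
uniquely to $Y=Y_{[0,s]}\cup Y_{[s,r]}$.

This means that the map of finite sets $\pi_0(Y_{[0,s]})\to\pi_0(Y)$ is
bijective. We conclude by Lemma~\ref{lem:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is nonempty, so that $|k^\ast|\subset\rho(\As)$. Let $X'$
be $X$, or $X\ho_kk^a$, or the normalization of one of them. Recall that
normalization is a finite morphism (\cite[\S5]{Duc09}). Take a partition given
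by Corollary~\ref{cor:partition} for~$X'$. Cut it at~$1$ as well, so that it has
at least one endpoint in~$\sqrt{\rho(\As)}$.

Let $r\in\R_+^\ast$ be an endpoint that is not in~$\sqrt{\rho(\As)}$. If
$\sqrt{\rho(\As)}\ne\{1\}$, put $H=\sqrt{\rho(\As)}$. Otherwise put $H=\tau^\Q$
for some $\tau\in\R_+^\ast\setminus r^\Q$. In both cases $H$ is nontrivial, it
contains the value groups of $k$ and~$k^a$, and $r\notin H$. By
Lemma~\ref{lem:radii}, $X'$ has radii in~$H$. By Proposition~\ref{prop:nojump},
the map $\pi_0(X'_s)\to\pi_0(X'_r)$ is bijective for every $s>0$ in the interval
ending at~$r$. The two intervals adjacent to~$r$ may thus be merged. Doing this
for each such endpoint gives the required partition.
\end{proof}

\begin{rem}\label{rem:irr}
Normalization commutes with restriction to affinoid domains, and the connected
components of the normalization of an affinoid space correspond to the
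irreducible components of that space (\cite[\S5]{Duc09}). So when $X_r$ is an
affinoid domain, for instance when $r>0$ and $(f,g)=(1)$, the irreducible
components in Theorem~\ref{thm:main} are the usual ones.

In general $X_r$ is not an analytic domain, and a convention such as the one
taken from~\cite{Poi14} is needed. In particular, at $r=0$ one cannot use the
irreducible components of the Zariski closed set $\{f=0\}$. On the closed unit
bidisc with $f=z_1z_2$ and $g=1$, this set has two irreducible components,
whereas $X_r$ is irreducible for every $r>0$.
\end{rem}

\begin{thebibliography}{BDR80}

\bibitem[AS02]{AS02}
A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue
fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[Bar70]{Bar70}
W.~Bartenwerfer, \emph{Einige Fortsetzungss\"atze in der $p$-adischen Analysis},
Math. Ann. \textbf{185} (1970), 191--210.

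\bibitem[Ber90]{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc.,
1990.

\bibitem[BDR80]{BDR80}
S.~Bosch, B.~Dwork and P.~Robba, \emph{Un th\'eor\`eme de prolongement pour des
fonctions analytiques}, Math. Ann. \textbf{252} (1980), 165--173.

\bibitem[BGR84]{BGR84}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis},
Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem[Bos77]{Bos77}
S.~Bosch, \emph{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider
R\"aume}, Math. Ann. \textbf{229} (1977), 25--45.

\bibitem[CT10]{CT10}
B.~Conrad and M.~Temkin, \emph{Descent for non-archimedean analytic spaces},
preprint version, 2010.

\bibitem[Duc09]{Duc09}
A.~Ducros, \emph{Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier
\textbf{59} (2009), 1443--1552.

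\bibitem[Duc19]{Duc19}
A.~Ducros, \emph{R\'eduction en famille d'espaces affino\"{\i}des},
arXiv:1903.00942.

\bibitem[DR79]{DR79}
B.~Dwork and P.~Robba, \emph{On natural radii of $p$-adic convergence}, Trans.
Amer. Math. Soc. \textbf{256} (1979), 199--213.

\bibitem[HL10]{HL10}
E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably
dominated types}, arXiv:1009.0252.

\bibitem[Kuh10]{Kuh10}
F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability
theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem[L\"ut74]{Lut74}
W.~L\"utkebohmert, \emph{Der Satz von Remmert-Stein in der nichtarchimedischen
Funktionentheorie}, Math. Z. \textbf{139} (1974), 69--84.

\bibitem[Poi08]{Poi08}
J.~Poineau, \emph{Un r\'esultat de connexit\'e pour les vari\'et\'es analytiques
$p$-adiques: privil\`ege et noeth\'erianit\'e}, Compos. Math. \textbf{144}
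(2008), 107--133.

\bibitem[Poi14]{Poi14}
J.~Poineau, \emph{Sur les composantes connexes d'une famille d'espaces
analytiques $p$-adiques}, arXiv:1401.2311.

\bibitem[Tem04]{Tem04}
M.~Temkin, \emph{On local properties of non-Archimedean analytic spaces. II},
Israel J. Math. \textbf{140} (2004), 1--27.

\bibitem[Tem10]{Tem10}
M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom.
\textbf{19} (2010), 603--677.

\end{thebibliography}

\end{document}
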